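\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\CP{\mathcal P}
\def\CD{\mathcal D}
\def\FS{\mathfrak S}
\def\dd{\,\mathrm d}
\def\e{\mathrm e}
\def\ee{\varepsilon}
\DeclareMathOperator{\den}{den}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Primes and polynomial phases of growing degree]{Primes in short intervals and polynomial phases of growing degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta>3/5$ and $N^\theta\le H\le N$. We estimate the sums of $\Lambda(n)\e(g(n))$ and $\mu(n)\e(g(n))$ over $N<n\le N+H$, uniformly for all real polynomials $g$ of degree $k\le c\sqrt{\log N}/\log\log N$. We save a factor $N^{c/(k^2\log 2k)}$, for every $g$ in the case of $\mu$ and outside the major arcs in the case of $\Lambda$. Earlier results for general polynomials in such intervals required $k$ to be fixed and saved a power of $\log N$. The proof includes a Weyl inequality that is uniform in the same range of $k$.
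\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a large integer and let $N^\theta\le H\le N$. We study the sum
\begin{equation}\label{eq:sum}
\sum_{N<n\le N+H}\Lambda(n)\e(g(n)),
\end{equation}
where $\Lambda$ is the von Mangoldt function, $\e(x)=\exp(2\pi ix)$, and $g$ is a real polynomial of degree at most $k$. Our aim is to let $k$ grow with $N$, and to save as much as Vinogradov's method saves in a Weyl sum over all integers.

For long intervals and fixed $k$, Vinogradov~\cite{Vin} saved a factor $N^{c/(k^2\log k)}$ on suitable minor arcs. In short intervals the case $g=0$ is the prime number theorem, known for $\theta>17/30$ by Guth and Maynard~\cite{GM}. Zhan~\cite{Zhan} treated linear phases for $\theta>5/8$, and Huang~\cite{Huang} treated monomials on the minor arcs for $\theta>3/4$. Matom\"aki and Shao~\cite{MS} proved that if $\theta>2/3$ and \eqref{eq:sum} exceeds $H(\log N)^{-A}$ in absolute value, then the coefficients of $g$ are very close to fractions with denominator $(\log N)^{O_k(A)}$. Matom\"aki, Shao, Tao and Ter\"av\"ainen~\cite{MSTT} extended this to $\theta>5/8$, and Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang~\cite[Corollary 1.3]{MPPTW} to $\theta>3/5$. In these three papers $k$ is fixed and the saving for $\Lambda$ and $\mu$ is logarithmic. We remove both restrictions for all $\theta>3/5$.

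Throughout, $c>0$ is a sufficiently small constant and $C$ a sufficiently large one. Unless stated otherwise they depend only on $\theta$, as does the meaning of ``$N$ large''. We put
\begin{equation}\label{eq:rho}
\rho=\frac{c}{k^2\log 2k},\qquad\text{and assume that}\qquad N^\rho\ge\log N.
\end{equation}
The assumption holds for all $1\le k\le\sqrt{c\log N}/\log\log N$.

\begin{theorem}\label{thm:alpha}
Fix $\theta>3/5$, let $N^\theta\le H\le N$, and assume \eqref{eq:rho}. Let $\alpha\in\R$ and $\log N\le D\le N^\rho$, and put $K=\exp(Ck^2)D^{Ck\log 2k}$. If
\[ \Big|\sum_{N<n\le N+H}\Lambda(n)\e(\alpha n^k)\Big|\ge\frac HD, \]
then $\|q\alpha\|\le K/(N^{k-1}H)$ for some positive integer $q\le K$.
\end{theorem}

This gives equidistribution of high powers of primes in short intervals.

\begin{corollary}\label{cor:equi}
Fix $\theta>3/5$ and an irrational $\alpha$ that is not a Liouville number, and allow all constants to depend on $\alpha$. If $N^\theta\le H\le N$ and \eqref{eq:rho} holds, then for every arc $\mathfrak a\subset\R/\Z$ we have
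\[ \sum_{\substack{N<n\le N+H\\ \alpha n^k\in\mathfrak a}}\Lambda(n)=|\mathfrak a|H+O(HN^{-\rho/2}). \]
\end{corollary}

Theorem~\ref{thm:alpha} comes from the following result on general polynomials. For fixed $k$ and $D=(\log N)^A$ it recovers \cite[Theorem 1.3]{MS} and its extensions above.

\begin{theorem}\label{thm:g}
Let $\theta,H,k,D,K$ be as in Theorem~\ref{thm:alpha}, and let $g(n)=\sum_{j=1}^k\alpha_j(n-N)^j$. If
\[ \Big|\sum_{N<n\le N+H}\Lambda(n)\e(g(n))\Big|\ge\frac HD, \]
then there is a positive integer $q\le K$ with $\|q\alpha_j\|\le K/H^j$ for all $1\le j\le k$.
\end{theorem}

For the M\"obius function there are no exceptional polynomials.

\begin{theorem}\label{thm:mu}
Fix $\theta>3/5$, let $N^\theta\le H\le N$, and assume \eqref{eq:rho}. For every real polynomial $g$ of degree at most $k$,
\[ \Big|\sum_{N<n\le N+H}\mu(n)\e(g(n))\Big|\le HN^{-\rho}. \]
\end{theorem}

We do not know of earlier estimates in this range of $k$ even for $H=N$. There is already a difficulty for sums over all integers. The usual deduction of Weyl's inequality from Vinogradov's mean value theorem carries a constant $\exp(k^{1+o(1)})$, which cancels the saving once $k$ passes $(\log N)^{1/3}$. We therefore also prove the following.

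\begin{theorem}\label{thm:weyl}
Fix $\kappa>0$, let $c$ be small and $N$ large in terms of $\kappa$, and assume \eqref{eq:rho}. If $|\sum_{n\le N}\e(\alpha_1n+\dots+\alpha_kn^k)|\ge N^{1-\rho}$, then there is a positive integer $q\le N^\kappa$ with $\|q\alpha_j\|\le N^{\kappa-j}$ for all $1\le j\le k$.
\end{theorem}

When $N$ is large in terms of $k$, all these results hold with $\rho=c/k^2$ (Remark~\ref{rem:fixed}). This is the order of magnitude known for Weyl sums over the integers.

The results on $\Lambda$ and $\mu$ use the quasi-Riemann hypothesis, proved in the recent preprint~\cite{OAI}:
\begin{equation}\label{eq:QRH}
L(s,\chi)\ne0\quad\text{for $\Re s>7/8$ and every Dirichlet character $\chi$.}
\end{equation}
Some such input is unavoidable, since Theorem~\ref{thm:mu} with $g=0$ implies a zero-free half-plane for $\zeta$. It enters only on the major arcs. Theorem~\ref{thm:weyl} uses nothing about zeros, and neither does the following minor arc statement, in which $c$ is also small in terms of $\kappa>0$. If the sum in Theorem~\ref{thm:g} or~\ref{thm:mu} is at least $HN^{-\rho}$ in absolute value, then for some positive integer $q\le N^\kappa$ we have, with $\alpha_{k+1}=0$,
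\begin{equation}\label{eq:minor}
\|q(j\alpha_j+(j+1)N\alpha_{j+1})\|\le N^{1+\kappa}/H^{j+1}\qquad(1\le j\le k).
\end{equation}

We do not lower the exponent $3/5$, although one expects such theorems for every $\theta>0$. For linear phases, Pliego and Wang~\cite{PW} reach $\theta>0.58$, with a small logarithmic saving for $\mu$ and with wider major arcs for $\Lambda$. We also mention that Ye~\cite{Ye} used \eqref{eq:QRH} to obtain power savings for the phases $\alpha n^\beta$, $0<\beta<1$, in short intervals.

Section~\ref{sec:overview} states the main propositions. Section~\ref{sec:weyl} proves the Weyl inequality, and Section~\ref{sec:types} the type-I, type-I$_2$ and type-II estimates. Theorems~\ref{thm:alpha}, \ref{thm:g} and~\ref{thm:mu} are deduced in Section~\ref{sec:combine}, and Corollary~\ref{cor:equi} in Section~\ref{sec:app}.

\section{Overview of proof}\label{sec:overview}

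Put $\ee=\min(\theta-3/5,1/100)$, $I=(N,N+H]$ and $T=N/H\le N^{2/5-\ee}$. Write
\[ \delta=N^{-\rho},\qquad L=\rho\log N,\qquad \lambda=\log(1/\rho)\ge10,\qquad Q_m=\exp(m^2\lambda L),\qquad Q=Q_k. \]
Implied constants may depend on $\theta$ and on the implied constants in the hypotheses of a statement, \emph{but never on $k$ or $c$}. We choose $c$ last, and then take $N$ large. Since $Q=N^{O(c\log(1/c))}$, every quantity $Q^{O(1)}$ is smaller than any prescribed fixed power of $N$. By \eqref{eq:rho} we have $k^2\le\log N\le1/\delta$. Also $m!$ and $\delta^{-m^2}$ are at most $Q_m$.

For a polynomial $P$ let $P^{[j]}=P^{(j)}/j!$. For $R\in\Q[x]$ let $\den R$ be the least common denominator of its coefficients. A real number is \emph{$(V,\omega)$-rational} if it lies within $\omega$ of a fraction with denominator at most $V$. A polynomial $P$ is \emph{$V$-major} on an interval $J$ if
\[ P=R+S,\qquad R\in\Q[x],\quad \deg R\le\deg P,\quad \den R\le V,\quad \sup_J|S|\le V. \]
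We use two standard facts about a real polynomial $S$ of degree at most $m$. Markov's inequality gives
\begin{equation}\label{eq:markov}
\sup_J|S^{[j]}|\le6^m|J|^{-j}\sup_J|S|.
\end{equation}
If $|S|\le M$ at $m+1$ points of $J$ that are $\eta|J|$-separated, then Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
\sup_J|S|\le(m+1)\eta^{-m}M.
\end{equation}

Our basic tool is the following. By \eqref{eq:markov} it contains Theorem~\ref{thm:weyl}.

\begin{proposition}[Weyl inequality]\label{prop:weyl}
Let $N^{\ee/10}\le X\le N$ be an integer and let $\deg P\le2k$. If $|\sum_{n\le X}\e(P(n))|\ge\delta^{O(1)}X$, then $P$ is $Q^{O(1)}$-major on $[0,X]$.
\end{proposition}

As in~\cite{MSTT}, Heath-Brown's identity leads to sums of three types. In the next three statements $\deg g\le k$, and $|\beta_n|,|\gamma_n|\le\tau(n)^{O(1)}$, where $\tau$ is the divisor function.

\begin{proposition}[Type-I estimate]\label{prop:I}
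Let $1\le A\le HN^{-\ee/3}$ and let $J$ be an interval. If
\[ \Big|\sum_{\substack{a\asymp A,\ b\in J\\ ab\in I}}\gamma_a\e(g(ab))\Big|\ge\delta^{O(1)}H, \]
then $g$ is $Q^{O(1)}$-major on $I$.
\end{proposition}

\begin{proposition}[Type-I$_2$ estimate]\label{prop:I2}
Let $MAB\asymp N$, $AB\gg N^{3/5}$ and $A\le B\le TN^{\ee/2}$. Let $J_1\subset[A,2A)$ and $J_2\subset[B,2B)$ be intervals. If
\[ \Big|\sum_{\substack{m\asymp M,\ a\in J_1,\ b\in J_2\\ mab\in I}}\gamma_m\e(g(mab))\Big|\ge\delta^{O(1)}H, \]
then $g$ is $Q^{O(1)}$-major on $I$.
\end{proposition}

\begin{proposition}[Type-II estimate]\label{prop:II}
Let $AB\asymp N$ and $A,B\ge TN^{\ee/2}$. If
\[ \Big|\sum_{\substack{a\asymp A,\ b\asymp B\\ ab\in I}}\gamma_a\beta_b\e(g(ab))\Big|\ge\delta^{O(1)}H, \]
then there are $t,\sigma_l\in\R$ and $R\in\Q[x]$, with $R(0)=0$ and $\den R,|\sigma_l|\le Q^{O(1)}$, such that
\begin{equation}\label{eq:II}
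xg'(x)=\frac t{2\pi}+R(x)+T\sum_{l=1}^k\sigma_l\Big(\frac{x-N}H\Big)^l.
\end{equation}
\end{proposition}

For fixed $k$, estimates of these kinds are proved in~\cite{MS,MSTT}. There one determines the coefficients of $g$ from the top down, enlarging the denominator at each step. We cannot afford to compound $k$ such losses. Instead, each step of our inductions has two halves. The first finds a crude rational approximation to the new coefficient. The second observes that this approximation must agree \emph{exactly} with the rational parts supplied by Proposition~\ref{prop:weyl}, and uses this to bound the whole denominator afresh. Thus losses do not accumulate.

When \eqref{eq:II} holds, $\e(g(n))$ behaves like $n^{it}$ times a periodic function, and we turn to Dirichlet polynomials. A \emph{block} is a convolution $f=f_1*\dots*f_r$ with $r\le20$, where each $f_i$ is $1$ or $\mu$ restricted to a subinterval of $[N_i,2N_i)$, and
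\[ 1\le N_i\le N^{2/5},\qquad N_1\cdots N_r\asymp N,\qquad N_i\le(2N)^{1/10}\ \text{ if $f_i$ is a restriction of $\mu$}. \]
Put $T_1=N^{2/5-\ee/2}$. The use of the Guth--Maynard estimate to reach $3/5$ in the next lemma is due to~\cite{MPPTW}.

\begin{lemma}\label{lem:dirichlet}
For every $\kappa>0$ there is $\kappa'=\kappa'(\kappa,\theta)>0$ with the following property. If $f$ is a block, $\psi$ is $1$-bounded with period $q\le N$, and $|t_0|\le N^{k+1}$, then
\[ \int_{\substack{|t-t_0|\le T_1\\ |t|\ge N^\kappa}}\Big|\sum_n\frac{f(n)\psi(n)}{n^{1+it}}\Big|\dd t\ll_\kappa q^{20}N^{-\kappa'}. \]
\end{lemma}

\begin{proof}
Splitting each variable into classes modulo $q$ costs a factor $q^{20}$. It leaves a product $F=F_1\cdots F_r$ of Dirichlet polynomials with $F_i(1+it)\ll1$.

By \eqref{eq:QRH}, the Borel--Carath\'eodory theorem and the three circles theorem (as in \cite[Theorem 14.2]{Tit}), we have $\log L(s,\chi)\ll(\log q(|s|+2))^{1/4}$ for $\chi$ modulo $q$, $\Re s\ge0.99$ and $|s-1|\ge0.01$. Hence $L(s,\chi)^{\pm1}\ll N^{o(1)}$ there, up to height $\exp((\log N)^2)$. For $x\le2N$ and $|t|\le2N^{k+1}$, Perron's formula gives
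\begin{equation}\label{eq:pointwise}
\sum_{n\le x}\frac{\mu(n)\chi(n)}{n^{it}}\ll x^{0.99}N^{o(1)},\qquad
\sum_{n\le x}\frac{\chi(n)}{n^{it}}\ll x^{0.99}N^{o(1)}+\frac x{1+|t|}.
\end{equation}
The same bounds follow for any residue class, after extracting its greatest common divisor with $q$. Applied to the longest factor, they give $|F(1+it)|\le N^{-\sigma_0}$ in the range of integration, for some $\sigma_0=\sigma_0(\kappa)>0$.

Let $\eta=\ee/12$. Values of $F$ below $N^{-1/2}$ are negligible. It therefore suffices to show, for $\sigma_0\le\sigma\le1/2$, that a $1$-separated set of $t$ with $|t-t_0|\le T_1$ and $|F(1+it)|\ge N^{-\sigma}$ has at most $N^{(1-2\eta)\sigma+o(1)}$ elements. Put $\nu=\sigma/(1-2\eta)\le1$. We prove the stronger bound $N^{(1-4\eta)\nu+o(1)}$.

At each such $t$, some factor with $N_i\ge N^{\eta/10}$ has $|F_i(1+it)|\gg N_i^{-\nu}$, and we may fix $i$. A bounded power of $F_i$ has length $\asymp M=N^u$ with $1/4-\eta\le u\le1/2-2\eta$. Absorb $n^{-it_0}$ into its coefficients. Up to a factor $N^{o(1)}$, the discrete mean value theorem \cite[Theorem 9.4]{IK} and \cite[Theorem 1.1]{GM} bound the number of points respectively by
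\[ M^{2\nu}+T_1M^{2\nu-1}\qquad\text{and}\qquad M^{2\nu}+M^{4\nu-2/5}+T_1M^{4\nu-8/5}. \]
The term $M^{2\nu}$ is acceptable. So is $T_1M^{2\nu-1}$, unless $u<2/5$ and $\nu<(2/5-u)/(1-2u)$. In that case $\nu<2/5$. Moreover $\nu<3/10$ if $u\ge1/4$, and $\nu<1/6$ if $u\ge7/20$. The last two terms of the second bound, divided by $N^\nu$, are then powers of $N$ with exponents
\[ (4u-1)\nu-2u/5\le-1/50\qquad\text{and}\qquad-\ee/2+(4u-1)(\nu-2/5)\le-4\eta. \]
Both are acceptable.
\end{proof}

\section{Proof of Proposition~\ref{prop:weyl}}\label{sec:weyl}

We need three lemmas. The first says that a dense set contains a point at which a polynomial has little in common with a given modulus.

\begin{lemma}\label{lem:gcd}
Let $1\le h\le4k^2$ be an integer and let $\CP$ be a set of at most $(\log N)^2$ primes. For $p\in\CP$ let $f_p\in\Z[x]$ have degree at most $h$ and be nonzero modulo $p$. Put
\[ \Gamma(b)=\prod_{p\in\CP}p^{\lceil v_p(f_p(b))/h\rceil}. \]
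There is $\Gamma_0=\exp(O(h\lambda L))$ such that any set of at least $\delta^{O(1)}X$ integers in an interval of length $X\ge\Gamma_0^2$ contains a $b$ with $\Gamma(b)\le\Gamma_0$. For this $b$ we have $\prod_{p\in\CP}p^{v_p(f_p(b))}\le\Gamma_0^h$.
\end{lemma}

\begin{proof}
Over $\overline{\Q}_p$, the polynomial $f_p$ is a unit times a product of at most $h$ primitive linear factors. If $v_p(f_p(b))>h(j-1)$, then one factor has valuation greater than $j-1$ at $b$, and this factor determines $b$ modulo $p^j$. Thus $d\mid\Gamma(b)$ confines $b$ to $h^{\omega(d)}$ classes modulo $d$, where $\omega(d)$ counts the prime divisors of $d$.

If $\Gamma(b)>\Gamma_0$ (possibly $\Gamma(b)=\infty$), then $\Gamma(b)$ has a prime factor exceeding $\Gamma_0$ or a divisor in $(\Gamma_0,\Gamma_0^2]$. By Rankin's trick, the proportion of such $b$ is
\[ \ll\frac{h|\CP|}{\Gamma_0}+\Gamma_0^{-1/\lambda}\exp\Big(O\Big(h\sum_{p\in\CP}p^{1/\lambda-1}\Big)\Big). \]
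With $w=(\log N)^3$, the sum over $p$ is $\ll w^{1/\lambda}\log\log w\ll L$, because $\log N=L\exp(\lambda)$, $\lambda\ge10$ and $L\ge\log\log N$. Now take $\log\Gamma_0$ to be a large multiple of $h\lambda L$.
\end{proof}

In every application $\CP$ will consist of prime factors of an integer at most $N^{2k}$, so the condition on its size holds. The next lemma glues together information on Taylor coefficients at many points.

\begin{lemma}\label{lem:glue}
Let $1\le j_0\le m\le2k$, $\deg P\le m$, $N^{\ee/20}\le X\le N$ and $1\le V\le Q^{O(1)}$. Suppose that for each $j_0\le j\le m$ there are at least $\delta^BX$ integers $b\in[1,X]$ for which $P^{[j]}(b)$ is $(V^j,(V/X)^j)$-rational, where $B=O(1)$. Then there is $R\in\Q[x]$ of degree at most $m$ with
\[ \den R\le K_0V^{j_0},\qquad\sup_{[0,X]}|(P-R)^{[j_0]}|\le K_0(V/X)^{j_0}. \]
Here $K_0=Q_m^{C_0}$, and $C_0$ depends only on $B$.
\end{lemma}

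\begin{proof}
We prove the conclusion with $j$ in place of $j_0$ by downward induction, starting from $R=0$ at $j=m+1$. Take $R$ from stage $j+1$ and delete its terms of degree at most $j$. Let $r_b$ be the fractions approximating $P^{[j]}(b)$. Add a multiple of $x^j$ to $R$ so that $R^{[j]}(b)=r_b$ for one such $b$. Now $\den R\le K_0V^{2j+1}$. Integrating the bound from stage $j+1$ shows that $S=(P-R)^{[j]}$ satisfies $|S|\le(j+2)K_0V(V/X)^j$ on $[0,X]$.

For each $b$ in the hypothesis, $r_b-R^{[j]}(b)$ has denominator at most $K_0V^{3j+1}$ and absolute value at most $(j+3)K_0V(V/X)^j$. As $X\ge N^{\ee/20}$, it vanishes. Hence $|S(b)|\le(V/X)^j$ for all these $b$, and \eqref{eq:lagrange} gives $|S|\le Q_m^{O_B(1)}(V/X)^j$ on $[0,X]$.

Write $R^{[j]}=f/q$ with $q=\den R^{[j]}$. Then $q\le V^j\gcd(q,f(b))$ for all these $b$. Lemma~\ref{lem:gcd} with $h=m$ gives $\den R\le m!\,q\le Q_m^{O_B(1)}V^j$. Neither of the two final bounds involves $K_0$, so the induction closes when $C_0$ is large.
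\end{proof}

The third lemma is the bilinear estimate of Vinogradov and Korobov, stated for an arbitrary distribution of one variable. It rests on the classical mean value theorem \cite[Chapter VI, Theorem 1]{Kar}. For integers $m,v,Y\ge1$ and $s=mv$, this bounds the number of solutions of $\sum_{i\le s}(x_i^l-y_i^l)=0$, $1\le l\le m$, in integers $1\le x_i,y_i\le Y$ by
\begin{equation}\label{eq:vmvt}
J_{s,m}(Y)\le(mv)^{6mv}(2m)^{4m(m+1)v}\,Y^{2s-\frac{m(m+1)}2(1-(1-1/m)^v)}.
\end{equation}

\begin{lemma}\label{lem:bilinear}
Let $1\le r\le m\le2k$, $\deg P\le m$ and $N^{\ee/20}\le X\le N$. Suppose that $|\sum_{n\le X}\e(P(n))|\ge\eta X$ with $\eta\ge\delta^B$. Let $a$ be a random integer in $[1,A]$, where $A\le Q^{O(1)}$. Put $Y=\lfloor\eta X/(4A)\rfloor$ and $U_l=\sum_{i\le r}(a_i^l-a_{r+i}^l)$, where the $a_i$ are independent copies of $a$. Then for at least $\eta X/4$ integers $b\in[1,X]$,
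\begin{equation}\label{eq:bilinear}
\PP\big(\|P^{[l]}(b)U_l\|\le Y^{-l}\text{ for all }1\le l\le m\big)\ge Q_m^{-O_B(m)}.
\end{equation}
The implied constant does not depend on $A$ or on the distribution of $a$.
\end{lemma}

\begin{proof}
Shifting the sum by $an\le\eta X/4$ and averaging, we find that $|\E_a\E_{n\le Y}\e(P(b+an))|\ge\eta/4$ for at least $\eta X/4$ values of $b$. Fix one, write $\beta_l=P^{[l]}(b)$, and take $s=m\lceil m\lambda\rceil$. Two applications of H\"older's inequality give
\[ (\eta/4)^{4rs}\le\E_U\Big|\E_{n\le Y}\e\Big(\sum_l\beta_lU_ln^l\Big)\Big|^{2s}
\le\frac{J_{s,m}(Y)}{Y^{2s}}\sum_{|w_l|\le sY^l}\E_U\,\e\Big(\sum_lw_l\beta_lU_l\Big). \]
Here we used that each term of the last sum is nonnegative. For the same reason we may insert the majorant $\prod_l(\sin(\pi x_l)/(2x_l))^2$, where $x_l=w_l/(2sY^l)$, and sum over all $w\in\Z^m$. By Poisson summation the sum is at most $(5s)^mY^{m(m+1)/2}$ times the probability in \eqref{eq:bilinear}.

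Now $(\eta/4)^{4rs}\ge Q_m^{-O_B(m)}$. Also $\log(m\lambda)\ll L$ and $Y^{m^2\exp(-\lambda)}\le Q_m$. So \eqref{eq:vmvt} gives $(5s)^mJ_{s,m}(Y)\le Q_m^{O(m)}Y^{2s-m(m+1)/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
Fix $B\ge1$, and let $C_1$ be large in terms of $B$. We prove the following by induction on $m\le2k$:

\smallskip
\emph{If $\deg P\le m$, $N^{\ee/20}Q_m^{C_1}\le X\le N$ and $|\sum_{n\le X}\e(P(n))|\ge\eta X$ with $\eta\ge m^5\delta^B$, then $P$ is $Q_m^{C_1}$-major on $[0,X]$.}
\smallskip

\noindent This suffices, since $k\le1/\delta$. For $m<16$ it follows from the usual Weyl inequality, which gives $q\le\delta^{-O_B(1)}$ with $\|qP^{[j]}(0)\|\le\delta^{-O_B(1)}X^{-j}$ for $j\ge1$ (see \cite[Lemma 3.1]{MS}). Let $m\ge16$, and put
\[ j_0=\lceil m/2\rceil,\qquad u=\lfloor m/4\rfloor,\qquad j_1=j_0+u. \]
Implied constants below may depend on $B$ but not on $C_1$.

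\subsubsection*{Step 1: the top half of $P$ is nearly rational}
We take $a$ to be a product of many primes, a device of Vinogradov from Waring's problem (compare also~\cite{Vau}). It gives a strong bound with only $u$ pairs of variables.

Let $Z=Q_m^{C_2/m}$ with $C_2$ a large constant, and let $M=\lceil Z^{1/2}\rceil$. Choose disjoint sets $\CP_1,\dots,\CP_u$, each of $M$ primes in $(Z,2Z]$. Let $p_i\in\CP_i$ be independent and uniform, and let $a=p_1\cdots p_u$. Then $a\le A:=Z^{m/2}$. Fix $j_0\le j\le m$ and put
\[ F_i(\alpha)=\E\,\e(\alpha(p_1\cdots p_i)^j),\qquad E_i=\int_0^1|F_i(\alpha)|^{2i}\dd\alpha,\qquad E_0=1. \]
Thus $F_i$ is the average of $G_p(\alpha)=F_{i-1}(\alpha p^j)$ over $p\in\CP_i$. Let $F_{i,p}=F_i-G_p/M$. For each $\alpha$, take $p$ with $|G_p(\alpha)|$ maximal, and distinguish whether $|F_i|\ge2|G_p|/M$ or not. This gives
\[ |F_i|^{2i}\le\sum_{p\in\CP_i}\big(4|F_{i,p}|^2+(2/M)^{2i}\big)|G_p|^{2i-2}. \]
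By orthogonality, $\int_0^1|F_{i,p}|^2|G_p|^{2i-2}$ is at most $E_{i-1}$ times the probability that two copies $x,x'$ of $p_1\cdots p_i$ are coprime to $p$ and satisfy $x^j\equiv x'^j\pmod{p^j}$. Since $x'<p^j$, each $x$ leaves at most $j$ choices of $x'$. Hence $E_i\le5mM^{1-i}E_{i-1}$. With $r=u$ we obtain
\[ \PP(U_j=0)=E_u\le(5m)^uM^{-u(u-1)/2}\le Q_m^{-C_2m/200}. \]

For large $C_2$ this is less than the right side of \eqref{eq:bilinear}. So for each $b$ supplied by Lemma~\ref{lem:bilinear}, the event there occurs with some $U_j\ne0$, and $P^{[j]}(b)$ is $(uA^j,Y^{-j})$-rational. Lemma~\ref{lem:glue} and \eqref{eq:markov} now give $R\in\Q[x]$ and $V_1=Q_m^{O(1)}$ with
\begin{equation}\label{eq:top}
q:=\den R\le V_1^{j_0},\qquad\sup_{[0,X]}|(P-R)^{[l]}|\le(V_1/X)^l\quad(l\ge j_0).
\end{equation}

\subsubsection*{Step 2: the top denominator has a small radical}
Let $q_*$ be the least common denominator of the coefficients of $R$ in degrees at least $j_1$. We claim that
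\begin{equation}\label{eq:rad}
\prod_{p\mid q_*}p\le Q_m^{O(1)}.
\end{equation}
The primes $p\le64m^2$ contribute $\exp(O(m^2))$. Let $\CP$ be the set of the others, and suppose that their product exceeds $W=\lceil Q_m^{C_3}\rceil$. Then this product has a divisor $w$ that is either a prime exceeding $W$ or lies in $(W,W^2]$. Apply Lemma~\ref{lem:bilinear} with $r=2u$ and with $a$ uniform in $[1,A]$, where now $A=\min(w,W^2)$.

For $j_0\le l<j_1$ write $R^{[l]}=f_l/q_l$, where $q_l=\den R^{[l]}$. Each $p\in\CP$ divides $q_l$, since $p>m$, and so $f_l$ is nonzero modulo $p$. Apply Lemma~\ref{lem:gcd} to $\prod_lf_l$ with $h=m^2$. We find $b$ satisfying \eqref{eq:bilinear} such that the primes of $\CP$ dividing $\prod_lf_l(b)$ have product at most $\Gamma_0=Q_m^{O(1)}$, independently of $C_3$. Let $w'$ be $w$ with these primes removed.

On the event in \eqref{eq:bilinear}, the bound \eqref{eq:top} gives
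\[ \|R^{[l]}(b)U_l\|\le Y^{-l}+r(AV_1/X)^l<1/q. \]
Hence $q_l\mid f_l(b)U_l$, and so $w'\mid U_l$ for all $j_0\le l<j_1$.

We estimate the probability of these congruences modulo a prime $p\mid w'$. Each class modulo $p$ has probability at most $\xi=1/\min(p,A)$. Suppose first that some $u$ of $a_1,\dots,a_{2u}$ are distinct and nonzero modulo $p$. The Jacobian of the $u$ congruences in these variables is a nonzero multiple of a Vandermonde determinant. Once the other variables are fixed, B\'ezout's theorem allows at most $m^u$ such solutions. This case contributes at most $4^um^u\xi^u$. Otherwise at least $u$ of $a_1,\dots,a_{2u}$ are zero or repeat an earlier value modulo $p$, which has probability at most $4^u(2u\xi)^u$. The total is at most $(8m\xi)^u\le\xi^{u/2}$.

If $w$ is composite then $A=w$, and different primes are independent. If $w$ is prime then $w'=w$, provided $W>\Gamma_0$. In both cases the probability in \eqref{eq:bilinear} is at most $(W/\Gamma_0)^{-u/2}$. For large $C_3$ this is a contradiction, which proves \eqref{eq:rad}.

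\subsubsection*{Step 3: lowering the degree}
Put $d=\prod_{p\mid q_*}p^{\lceil v_p(q)/j_0\rceil}$. By \eqref{eq:top} and \eqref{eq:rad} we have $d\le Q_m^{O(1)}$. Also $d^lR^{[l]}(b)\in\Z$ for all $l\ge j_1$ and $b\in\Z$. Let $X'=\lfloor\eta X/(100dV_1)\rfloor$ and
\[ P_b(n)=\sum_{l<j_1}P^{[l]}(b)d^ln^l. \]
By \eqref{eq:top}, $\|P(b+dn)-P_b(n)\|\le\eta/50$ for $1\le b\le X$ and $1\le n\le X'$. Shifting by $dn$ and averaging, we find at least $\eta X/4$ values of $b$ with $|\sum_{n\le X'}\e(P_b(n))|\ge\eta X'/4$.

Put $m'=j_1-1\le3m/4$. Then $Q_{m'}\le Q_m^{9/16}$ and $m'^5\le m^5/4$. If $C_1$ is large, the induction hypothesis applies, and these $P_b$ are $Q_{m'}^{C_1}$-major on $[0,X']$. By \eqref{eq:markov}, $P^{[l]}(b)$ is $(V^l,(V/X)^l)$-rational for $1\le l<j_1$, with $V=Q_{m'}^{C_1}Q_m^{O(1)}$. By \eqref{eq:top} the same holds for $l\ge j_1$. Lemma~\ref{lem:glue}, taken down to the first derivative, shows that $P$ is $Q_m^{9C_1/16+O(1)}$-major on $[0,X]$. This closes the induction.
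\end{proof}

\begin{remark}\label{rem:fixed}
The relation $\lambda=\log(1/\rho)$ is needed only for the sum over primes in Lemma~\ref{lem:gcd} and for the application of \eqref{eq:vmvt}. If $N$ is large in terms of $k$, take instead $\rho=c/k^2$ and $\lambda=10$, so that $Q=N^{10c}$. The sum over primes is again $O(L)$, and \eqref{eq:vmvt} may be replaced by the bound $J_{s,m}(Y)\ll_mY^{2s-m(m+1)/2}$ for $s=10m^2$, which follows from~\cite{BDG}. All other arguments in the paper are unchanged.
\end{remark}

\section{Proof of Propositions~\ref{prop:I}, \ref{prop:I2} and~\ref{prop:II}}\label{sec:types}

Our crude approximations come from the following variant of a lemma of Vinogradov. Interpolating at $2i$ points, rather than $i+1$, reduces the loss from $V^{O(i^2)}$ to $V^{O(i)}$.

\begin{lemma}\label{lem:leading}
Let $i\ge1$, $V\ge2i$, $Z\ge1$ and $\omega\le V^{-C'i}$, where $C'$ is a large absolute constant. Let $F(z)=\alpha z^i+\cdots$ have degree at most $i$, and suppose that $\|F(z)\|\le\omega$ for at least $Z/V$ integers $z\in[1,Z]$. If $Z\ge5iV$, or if $F(z)=\alpha z^i$, then $\alpha$ is $(V^{O(i)},V^{O(i)}\omega Z^{-i})$-rational.
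\end{lemma}

\begin{proof}
For a monomial with $Z<5iV$, a single $z$ suffices. So let $Z\ge W=\lceil4iV\rceil$. For each positive integer $h\le Z/W$, averaging gives $z_0$ and distinct integers $y_1,\dots,y_{2i}\in[1,W]$ with $\|F(z_0+hy_\nu)\|\le\omega$. Siegel's lemma gives integers $|c_\nu|\le2iW^i$, not all zero, with $\sum_\nu c_\nu y_\nu^l=0$ for $0\le l<i$. By Vandermonde, there is a least $l_0<2i$ with $q_h=\sum_\nu c_\nu y_\nu^{l_0}\ne0$. Then $l_0\ge i$ and
\[ \sum_\nu c_\nu y_\nu^{l_0-i}F(z_0+hy_\nu)=q_h\alpha h^i. \]
So $\alpha h^i$ is within $V^{O(i)}\omega$ of a fraction $r_h$ with denominator $V^{O(i)}$. As $\omega$ is small, $r_{2h}=2^ir_h$ whenever $2h\le Z/W$. Taking $h$ to be the largest admissible power of $2$ gives $|\alpha-r_1|\le V^{O(i)}\omega Z^{-i}$.
\end{proof}

We also record the outcome of solving a triangular system. Let $\psi_i,\dots,\psi_k$ be polynomials of strictly increasing degrees. Suppose that, in absolute value, their coefficients are at most $\delta^{-O(k)}$ and their leading coefficients at least $\delta^{O(k)}$. If the coefficients of $\sum_l\sigma_l\psi_l$ in degrees at least $\deg\psi_i$ are bounded by $Q^{O(1)}$, then
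\begin{equation}\label{eq:triangular}
|\sigma_l|\le\delta^{-O(k^2)}Q^{O(1)}=Q^{O(1)}\qquad(i\le l\le k).
\end{equation}

Each of the two inductions below maintains a bound $Q^{C_0}$. We write $O_*$ for constants that may depend on $C_0$, and $O$ for those that may not.

\begin{lemma}\label{lem:curves}
Let $d\in\{1,2\}$, $Z\ge1$, $Y\ge N^{\ee/10}$ and $ZY^d\ge\delta^{O(1)}H$. Suppose that for at least $\delta^{O(1)}Z$ integers $z\in[1,Z]$ there is $\phi_z\in\Z[y]$, of degree $d$ and leading coefficient $\pm z$, such that on $[0,Y]$ we have $|\phi_z-N|\ll H$ and $g\circ\phi_z$ is $Q^{O(1)}$-major. Then $g$ is $Q^{O(1)}$-major on $I$.
\end{lemma}

\begin{proof}
Discarding at most half of the $z$, we may assume that $z\ge\delta^{O(1)}Z$. Write $g\circ\phi_z=R_z+S_z$ as in the definition, and let $q_z=\den R_z$. We show for $i=k+1,k,\dots,1$ that, up to a polynomial of degree less than $i$, we have $g=R+S$ with
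\[ R=\sum_{l=i}^kr_l(x-N)^l,\qquad S=\sum_{l=i}^k\sigma_l\Big(\frac{x-N}H\Big)^l,\qquad\den R,\ |\sigma_l|\le Q^{C_0}. \]
The case $i=k+1$ is trivial, and the case $i=1$ gives the lemma.

\subsubsection*{The crude approximation}
Assume the claim for $i+1$, and let $\alpha_i=g^{[i]}(N)$. By \eqref{eq:markov}, the coefficient of $y^{di}$ in $g\circ\phi_z$ equals $\pm\alpha_iz^i$, plus a multiple of $1/\den R$, plus an error at most $Q^{O_*(1)}Y^{-di}$. Pigeonholing on $q_z$, we find $q'\le Q^{O_*(1)}$ with
\[ \|q'\alpha_iz^i\|\le Q^{O_*(1)}Y^{-di} \]
for at least $Q^{-O(1)}Z$ values of $z$. By Lemma~\ref{lem:leading}, $\alpha_i$ is $(Q^{O_*(i)},Q^{O_*(i)}H^{-i})$-rational. This gives the claim for $i$ with the bound $Q^{O_*(i)}$ in place of $Q^{C_0}$.

\subsubsection*{Restoring the bound}
Return to the full set of $z$. For $l\ge di$, the coefficient of $y^l$ in $R\circ\phi_z-R_z$ equals that in $S_z-S\circ\phi_z$. It has denominator at most $Q^{O_*(i)}$ and size at most $Q^{O_*(i)}Y^{-i}$, so it is zero.

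Hence the coefficients of $S(\phi_z(Yw))$, as a polynomial in $w$, are bounded by $Q^{O(1)}$ in degrees at least $di$. Applying \eqref{eq:triangular} to $\psi_l(w)=((\phi_z(Yw)-N)/H)^l$ gives $|\sigma_l|\le Q^{O(1)}$.

Likewise $q_zR\circ\phi_z$ has integer coefficients in degrees at least $di$. Looking in turn at degrees $dk,d(k-1),\dots,di$, we get $\den R\mid q_zz^{k^2}$. By Lemma~\ref{lem:gcd} with $h=1$ and $f_p(x)=x$, we can choose $z$ whose part composed of primes dividing $\den R$ is at most $\exp(O(\lambda L))$. (If $Z<\Gamma_0^2$, any $z$ will do.) Thus $\den R\le Q^{O(1)}$, and the induction closes for large $C_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:I}]
Each sum over $b$ has $O(H/A)$ terms, and $\sum_a|\gamma_a|^2\le\delta^{-O(1)}A$. By Cauchy--Schwarz, the sum over $b$ is at least $\delta^{O(1)}H/A$ in absolute value for at least $\delta^{O(1)}A$ values of $a$. Apply Proposition~\ref{prop:weyl} to each such sum. Then apply Lemma~\ref{lem:curves} with $d=1$, $Z\asymp A$, $Y=\delta^{O(1)}H/A$ and $\phi_a(y)=a(b_a+y)$, where $b_a+1$ is the first value of $b$.
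\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:I2}]
We cut a neighbourhood of the hyperbola into progressions, following an idea from~\cite{MSTT}. Put
\[ Y_0=(AB)^{1/2}T^{-3/4}\gg N^{3\ee/4},\qquad V=\lceil T^{1/4}(B/A)^{1/2}\rceil, \]
so that $VA/B\asymp Y_0T/B\gg N^{\ee/4}$. Fix $m$. Sort the points $(a,b)$ of the sum according to the cell containing $a/b$ in the Farey dissection of order $V$. In the cell of $u/v$ we have $|ub-va|\le W:=2B/V$. Since $VA/B$ is large, it follows that $u\ge1$ and $u\asymp vA/B$. Write $v=\xi V$, so that $uv\asymp\xi^2T^{1/2}$. In a dyadic range of $\xi$ there are $O(\xi^2T^{1/2})$ nonempty cells.

We count the points in one cell. Put $\ell=va+ub$ and $w=ub-va$, so that $\ell^2-w^2=4uvab$. Then
\[ x_1<\ell^2-w^2\le x_1+\Delta,\qquad x_1=4uvN/m,\qquad\Delta=x_1/T\asymp\xi^2W^2. \]
Thus $\ell=\sqrt{x_1}+\sigma$ with $0<\sigma\ll W^2/\sqrt{x_1}\asymp Y_0/\xi$. For given $\ell$, the points form at most two progressions with step $(u,-v)$. Along them $w$ moves in steps of $2uv$, within at most two intervals of length $O(\min(\Delta^{1/2},\Delta\sigma^{-1/2}x_1^{-1/4}))$. Hence the cell consists of $O(Y_0/\xi)$ progressions, each of length $O(Y_0/\xi)$, and its total number of points is
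\[ \ll\frac{Y_0}\xi+\frac{\Delta^{1/2}+\Delta W/\sqrt{x_1}}{uv}\ll\frac{Y_0^2}\xi. \]
For any $\xi_0\le1$, the cells with $\xi\le\xi_0$ therefore contain $O(\xi_0T^{1/2}Y_0^2)=O(\xi_0H/M)$ points.

By Cauchy--Schwarz, the sum over $(a,b)$ has size at least $\delta^{O(1)}H/M$ for at least $\delta^{O(1)}M$ values of $m$. Discard the cells with $\xi\le\xi_0$, for a suitable $\xi_0=\delta^{O(1)}$. We obtain at least $\delta^{O(1)}MT^{1/2}$ triples $(m,u,v)$, each with a progression of length at most $\delta^{-O(1)}Y_0$ on which the sum of $\e(g(mab))$ has size at least $\delta^{O(1)}Y_0$. On this progression $mab$ takes the values of a polynomial
\[ \phi(y)=m(a_0+uy)(b_0-vy),\qquad y=1,2,\dots, \]
with leading coefficient $-muv$. These values lie in $I$. By \eqref{eq:lagrange} and Proposition~\ref{prop:weyl}, there is $Y=\delta^{O(1)}Y_0$ such that on $[0,Y]$ we have $|\phi-N|\ll H$ and $g\circ\phi$ is $Q^{O(1)}$-major.

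The products $muv$ are at most $Z\asymp MT^{1/2}$. By Cauchy--Schwarz and the mean square of the ternary divisor function, they take at least $\delta^{O(1)}Z$ distinct values. Since $ZY_0^2\asymp H$, Lemma~\ref{lem:curves} with $d=2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:II}]
Apply Cauchy--Schwarz in $b$, expand the square, and apply Cauchy--Schwarz again to remove the remaining coefficients. There are $O(A^2/T)$ relevant pairs $(a,a')$, all with $|a-a'|\ll A/T$, and each has $O(H/A)$ values of $b$. We find that
\[ \Big|\sum_{b:\ ab,\,a'b\in I}\e(g(ab)-g(a'b))\Big|\ge\delta^{O(1)}\frac HA \]
for at least $\delta^{O(1)}A^2/T$ pairs. We may also require $a-a'\ge\delta^{O(1)}A/T$. Call these pairs good.

Put $G(x)=xg'(x)$. For a good pair and a polynomial $F$ define
\[ \CD F(y)=\int_{a'}^aF(xy)\frac{\dd x}x. \]
Then $\CD G(y)=g(ay)-g(a'y)$. The operator $\CD$ sends constants to constants, and $x^l$ to $(a^l-a'^l)y^l/l$ for $l\ge1$. By Proposition~\ref{prop:weyl}, $\CD G$ is $Q^{O(1)}$-major on an interval $[b_0,b_0+Y]$ throughout which $ay,a'y\in I$. Here $Y=\delta^{O(1)}H/A\ge N^{\ee/10}$, and $b_0\in\Z$ depends on the pair. Write $\CD G=R_{a,a'}+S_{a,a'}$ accordingly, and let $q_{a,a'}=\den R_{a,a'}$.

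We show for $i=k+1,k,\dots,1$ that, up to a polynomial of degree less than $i$, we have $G=R+S$ with
\[ R=\sum_{l=i}^kr_lx^l,\qquad S=T\sum_{l=i}^k\sigma_l\Big(\frac{x-N}H\Big)^l,\qquad\den R,\ |\sigma_l|\le Q^{C_0}. \]
The case $i=1$ is \eqref{eq:II}. Note that $\CD S(b_0+Yw)=\sum_l\sigma_l\psi_l(w)$, where
\[ \psi_l(w)=T\int_{a'}^a\Big(\frac{xb_0-N+xYw}H\Big)^l\frac{\dd x}x. \]
Since $\delta^{O(1)}\le T\log(a/a')\le1$, the coefficients of $\psi_l$ are at most $2^l$, and its leading coefficient is at least $\delta^{O(k)}$.

\subsubsection*{The crude approximation}
Assume the claim for $i+1$, and let $\vartheta$ be the coefficient of $x^i$ in $G-R-S$. Consider the coefficient of $(y-b_0)^i$ in $\CD G$, and pigeonhole on $q_{a,a'}$. We find $q'\le Q^{O_*(1)}$ with
\[ \|q'\vartheta(a^i-a'^i)\|\le Q^{O_*(1)}Y^{-i} \]
for at least $Q^{-O(1)}A^2/T$ good pairs. So for at least $Q^{-O(1)}A/T$ values of $h=a-a'$, this holds for at least $Q^{-O(1)}A$ values of $a'$.

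For such $h$, the number $iq'\vartheta h$ is $(Q^{O(i)},Q^{O_*(i)}Y^{-i}A^{1-i})$-rational. This is immediate if $i=1$. Otherwise it follows from Lemma~\ref{lem:leading} in degree $i-1$, in the variable $a'$. Pigeonhole on the denominator, and apply Lemma~\ref{lem:leading} to a monomial of degree $1$ in $h$, with $V=Q^{O(i)}$. We conclude that $|\vartheta-r_i|\le Q^{O_*(i)}TH^{-i}$ for a fraction $r_i$ with denominator at most $Q^{O_*(i)}$. Adding $r_ix^i$ to $R$ and $(\vartheta-r_i)(x-N)^i$ to $S$ gives the claim for $i$ with the bound $Q^{O_*(i)}$.

\subsubsection*{Restoring the bound}
Take any good pair. For $l\ge i$, the coefficient of $(y-b_0)^l$ in $\CD R-R_{a,a'}$ equals that in $S_{a,a'}-\CD S$. It has denominator at most $Q^{O_*(i)}$ and size at most $Q^{O_*(i)}Y^{-i}$, so it is zero. Now \eqref{eq:triangular} gives $|\sigma_l|\le Q^{O(1)}$. Moreover $q_{a,a'}\CD R$ has integer coefficients in degrees at least $i$, so
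\[ q_{a,a'}r_l(a^l-a'^l)\in\Z\qquad(i\le l\le k). \]
Fix $a'$ lying in at least $\delta^{O(1)}A/T$ good pairs $(a,a')$. For $p\mid\den R$, choose $l(p)$ so that the denominator of $r_{l(p)}$ contains the highest power of $p$. Lemma~\ref{lem:gcd}, with degree bound $k$ and $f_p(x)=x^{l(p)}-a'^{l(p)}$, gives a good pair for which
\[ \den R\le q_{a,a'}\prod_{p\mid\den R}p^{v_p(f_p(a))}\le Q^{O(1)}. \]
This closes the induction for large $C_0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:alpha}, \ref{thm:g} and~\ref{thm:mu}}\label{sec:combine}

Let $\mu_0$ be $\mu$ restricted to $[1,(2N)^{1/10}]$. On $[1,2N]$, Heath-Brown's identity~\cite{HB} reads
\[ \mu=\sum_{j=1}^{10}(-1)^{j-1}\binom{10}j\mu_0^{*j}*1^{*(j-1)},\qquad\Lambda=\mu*\log. \]
Split each factor $1$ or $\log$ at $y=N^{2/5}$. The terms in which some such variable exceeds $y$ give $O(1)$ \emph{long terms}
\begin{equation}\label{eq:long}
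\gamma*(w1_{(y,\infty)}),\qquad w\in\{1,\log\},\qquad\gamma_a\ll\tau(a)^{20}\log N.
\end{equation}
In the other terms, split the variables dyadically and write $\log n=\int_1^y1_{n>x}\dd x/x$. On $(N,2N]$ these terms become a superposition of blocks, of total weight $O((\log N)^{21})$.

For a block $f$, a $1$-bounded function $\psi$ and an interval $J\subset(N,2N]$, Perron's formula gives
\begin{equation}\label{eq:perron}
\sum_{n\in J}f(n)\psi(n)=\frac1{2\pi}\int_{-T_1}^{T_1}\sum_n\frac{f(n)\psi(n)}{n^{1+iu}}\int_Jx^{iu}\dd x\dd u+O(HN^{-\ee/3}).
\end{equation}
We first use this to treat periodic twists.

\begin{lemma}\label{lem:periodic}
There is $\kappa_0=\kappa_0(\theta)>0$ with the following property. Let $J\subset I$ be an interval, let $\psi$ be $1$-bounded with period $q\le N$, and let $\psi^*$ be its mean over the reduced classes modulo $q$. Then
\[ \sum_{n\in J}\Lambda(n)\psi(n)=\psi^*|J|+O(q^{20}HN^{-\kappa_0}),\qquad\sum_{n\in J}\mu(n)\psi(n)\ll q^{20}HN^{-\kappa_0}. \]
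\end{lemma}

\begin{proof}
By \eqref{eq:QRH}, the explicit formula and \eqref{eq:pointwise}, both estimates hold for all $J\subset(N,2N]$ with error $qN^{0.99+o(1)}$. This suffices if $H\ge H_2:=N^{0.995}$. Otherwise let $J'=(N,N+H_2]$. It is enough to show, for each block and each long term, that the sum over $J$ is $|J|/H_2$ times the sum over $J'$, with an error of the stated form.

For a block, use \eqref{eq:perron} and
\[ \int_Jx^{iu}\dd x-\frac{|J|}{H_2}\int_{J'}x^{iu}\dd x\ll H\min(1,|u|N^{-0.005}). \]
The range $|u|\le N^{0.001}$ contributes $O(HN^{-0.003})$, and Lemma~\ref{lem:dirichlet} handles the rest.

For a long term, take any interval $J''\subset J'$. If $a\le N/y$, the condition $b>y$ is automatic, and
\[ \sum_{b:\ ab\in J''}w(b)\psi(ab)=\frac{|J''|}a\big(c_a+O(H_2/N)\big)+O(q\log N), \]
with $c_a$ independent of $J''$. There are $O(H_2/y)$ other values of $a$, each with $O(1+|J''|y/N)$ values of $b$. So the sum over $J''$ is a fixed multiple of $|J''|$, up to an error $N^{o(1)}(|J''|N^{-0.005}+qN^{3/5})$. Apply this to $J$ and $J'$.
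\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:g} and~\ref{thm:mu}]
Suppose that the sum of $\Lambda(n)\e(g(n))$ or of $\mu(n)\e(g(n))$ over $I$ has size at least $\delta H$.

\subsubsection*{The minor arcs}
Some long term or some block $f$ has a sum of size at least $\delta^{O(1)}H$. In a long term \eqref{eq:long} we have $a\le2N^{3/5}$. After splitting $a$ dyadically and removing the logarithm as above, Proposition~\ref{prop:I} applies.

For a block, write $N_i=(N_1\cdots N_r)^{u_i}$ with $u_1\ge u_2\ge\cdots$. If some subsum of the $u_i$ lies in $[2/5,3/5]$, Proposition~\ref{prop:II} applies. Suppose not. Then $u_1<2/5$. Also $u_1+u_2>3/5$, for otherwise $u_1+u_2<2/5$ and $u_2<1/5$, and some partial sum would fall in $[2/5,3/5]$. Hence $u_1,u_2>1/5$, so $f_1$ and $f_2$ are indicators of intervals. Now Proposition~\ref{prop:I} applies if $N_1>TN^{\ee/2}$, and Proposition~\ref{prop:I2} applies otherwise.

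Thus either $g$ is $Q^{O(1)}$-major on $I$, or \eqref{eq:II} holds and the large sum comes from a block. The coefficient of $(x-N)^j$ in $xg'(x)$ is $j\alpha_j+(j+1)N\alpha_{j+1}$, so both cases imply \eqref{eq:minor}. We have not yet used \eqref{eq:QRH}.

\subsubsection*{Removing $n^{it}$}
Put $\kappa=\kappa_0/100$. We claim that $g$ is $N^{2\kappa}$-major on $I$ in the second case too. Setting $x=0$ in \eqref{eq:II} gives $|t|\le Q^{O(1)}T^{k+1}\le N^{k+1}$. Dividing \eqref{eq:II} by $x$ and integrating gives, on $I$,
\[ g(x)=\frac t{2\pi}\log x+R_1(x)+S_1(x),\qquad\den R_1\le Q^{O(1)},\quad|S_1'(x)|\le Q^{O(1)}/H, \]
with $R_1\in\Q[x]$ of degree at most $k$. By partial summation there is an interval $J\subset I$ with
\[ \Big|\sum_{n\in J}f(n)\e(R_1(n))n^{it}\Big|\ge Q^{-O(1)}H. \]
Suppose that $|t|\ge2N^\kappa$. Apply \eqref{eq:perron}, and note that $\int_Jx^{iu}\dd x\ll\min(H,N/|u|)$. Estimate the range $|u-t|<N^\kappa$ trivially and the rest by Lemma~\ref{lem:dirichlet}. This bounds the last sum by
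\[ O\big(N^{1+\kappa}/|t|+Q^{O(1)}HN^{-\kappa'}+HN^{-\ee/3}\big). \]
As $c$ is small, we conclude that $|t|\le Q^{O(1)}N^\kappa T$ in every case. So the polynomial $g-R_1$ has derivative at most $Q^{O(1)}N^\kappa/H$ on $I$, and the claim follows.

\subsubsection*{The major arcs}
Write $g=R+S$ with $\den R\le N^{2\kappa}$ and $\sup_I|S|\le N^{2\kappa}$. The total variation of $S$ on $I$ is $O(kN^{2\kappa})$. Lemma~\ref{lem:periodic} and partial summation give
\[ \sum_{n\in I}\mu(n)\e(g(n))\ll HN^{-\kappa_0/2},\qquad
\sum_{n\in I}\Lambda(n)\e(g(n))=\FS\int_I\e(S(x))\dd x+O(HN^{-\kappa_0/2}), \]
where $\FS$ is the mean of $\e(R(n))$ over reduced classes. As $c$ is small, $N^{-\kappa_0/2}=o(\delta)$. For $\mu$ this contradicts our assumption, which proves Theorem~\ref{thm:mu}.

Under the hypothesis of Theorem~\ref{thm:g}, we get $|\FS|\ge1/(2D)$ and $|\int_I\e(S)|\ge H/(2D)$. The set where $|S'|>M$ splits into $O(k)$ intervals on which $S'$ is monotone, so it contributes $O(k/M)$ to the integral. Hence $|S'|\ll kD/H$ on a set of measure at least $H/(4D)$. Since $k\le D$, \eqref{eq:lagrange} and \eqref{eq:markov} give
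\begin{equation}\label{eq:S}
|S^{[j]}(N)|\le D^{O(k)}H^{-j}\qquad(1\le j\le k).
\end{equation}

It remains to bound $q=\den(R-R(0))$. We have $|\FS|=\prod_{p^v\|q}|\FS_p|$. Here $\FS_p$ is the mean of $\e(F(n)/p^v)$ over the units modulo $p^v$, for some $F\in\Z[x]$ of degree at most $k$ that is nonconstant modulo $p$. Put $\ell_p=-\log|\FS_p|\ge0$, so that $\sum_p\ell_p\le\log2D$.

Cochrane and Zheng~\cite{CZ} proved that $|\sum_{n\bmod p^v}\e(F(n)/p^v)|\le4.41p^{v(1-1/k)}$ for every such $F$ and $v$. For each $a$, the content of $F(a+px)-F(a)$ is not divisible by $p^{k+1}$. Applying their bound in each class modulo $p$ gives $|\FS_p|\le5p^{1-v/k}$, that is,
\begin{equation}\label{eq:local}
v\log p\le k(\log5p+\ell_p).
\end{equation}
We now estimate the contribution of each prime to $\log q$.
\begin{enumerate}
\item By \eqref{eq:local}, the primes $p\le2k$ contribute $O(k^2+k\log D)$ in total.
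\item If $p>2k$ and $v\ge2$, only the classes with $p\mid F'(n)$ contribute to $\FS_p$. So $|\FS_p|\le k/p\le1/2$, whence $\log5p\ll\ell_p\log2k$. By \eqref{eq:local}, $v\log p\ll k\ell_p\log2k$.
\item If $p>16k^2$ and $v=1$, Weil's bound gives $|\FS_p|\le2k/\sqrt p\le1/2$. So $\log p\ll\ell_p\log2k$.
\item The primes $p\le16k^2$ with $v=1$ contribute $O(k^2)$ in total.
\end{enumerate}
Therefore $\log q\ll k^2+k\log2k\log D$. Since $\|q\alpha_j\|\le q|S^{[j]}(N)|$, Theorem~\ref{thm:g} follows from \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
This deduction is the one in~\cite{MS}. Apply Theorem~\ref{thm:g} with $\alpha_j=\binom kjN^{k-j}\alpha$. After multiplying $q$ by $k!$ and enlarging $C$, we have $q\le K$ and $\|qN^{k-j}\alpha\|\le K/H^j$ for $1\le j\le k$. Note that $K\le N^{O(c)}<H^2/(2N)$.

We show by downward induction that $\|q\alpha\|\le K/(N^{k-j}H^j)$, which we know for $j=k$. If it holds for $j+1\ge2$, then $N^{k-j}\|q\alpha\|\le KN/H^2<1/2$. Hence $N^{k-j}\|q\alpha\|=\|qN^{k-j}\alpha\|\le K/H^j$, as required. The case $j=1$ is the theorem.
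\end{proof}

\section{Application to the distribution of $\alpha p^k$ modulo one}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:equi}]
There is $A=A(\alpha)$ with $\|q\alpha\|\gg q^{-A}$ for all $q\ge1$. Let $1\le h\le N^\rho$, and apply Theorem~\ref{thm:alpha} to $h\alpha$ with $D=N^\rho$. Its conclusion would give $qh\le N^{O(c)}$ and $\|qh\alpha\|\le N^{-1/2}$, which is impossible for small $c$. Hence $|\sum_{n\in I}\Lambda(n)\e(h\alpha n^k)|\le HN^{-\rho}$ for all such $h$. By Lemma~\ref{lem:periodic}, $\sum_{n\in I}\Lambda(n)=H+O(HN^{-\rho})$. The Erd\H os--Tur\'an inequality now gives the corollary, with an error $\ll HN^{-\rho}\log(N^\rho)\ll HN^{-\rho/2}$.
\end{proof}

\end{document}
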